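\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{deflemma}[theorem]{Definition and Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Cat}{\mathcal C}
\newcommand*{\Ana}{\mathfrak{Ana}}
\newcommand*{\Bib}{\mathfrak{Bib}}
\newcommand*{\GG}{\mathsf G}
\newcommand*{\HH}{\mathsf H}
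\newcommand*{\KK}{\mathsf K}
\newcommand*{\s}{\mathsf s}
\newcommand*{\rg}{\mathsf r}
\newcommand*{\pr}{\mathsf{pr}}
\newcommand*{\un}{\mathsf u}
\newcommand*{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Bibundles, anafunctors, and strict maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meyer and Zhu proved that bibundle functors and anafunctors between
  groupoids in a category with pretopology form equivalent
  bicategories.  We give a short proof under the same assumptions,
  starting from the definitions.  Any transformation from an
  anafunctor to a bibundle functor comes from a unique map between the
  underlying objects.  This turns the coherence conditions for the
  equivalence into the equations that define the structure maps of the
  bicategory of bibundle functors.  A single gluing construction gives
  both the composition of bibundle functors and the bibundle functor
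  of an anafunctor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A principal bundle may be described by its total space or by a cocycle
on a cover of its base.  Generalised morphisms between groupoids have
the same two descriptions.  Total spaces lead to the bibundles of
Hilsum and Skandalis~\cite{HS}, and cocycles lead to the anafunctors of
Makkai~\cite{Makkai} and Bartels~\cite{Bartels}.  Meyer and Zhu
\cite[Theorem~7.15]{MZ} show that the resulting bicategories are
equivalent for any subcanonical pretopology that satisfies two descent
assumptions.  Their setting allows for categories of manifolds, where
many fibre products and quotients do not exist.

Their proof rests on a general theory of principal bundles.  It turns
the two legs of an anafunctor into bibundles, inverts one of them, and
composes.  It then computes both round trips between anafunctors and
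bibundles and compares the two compositions, first for functors and
then for spans.  The naturality and coherence of the resulting
isomorphisms are left to the reader.  Another route is to show that
both bicategories are localisations, in the sense of
Pronk~\cite{Pronk}, of the \(2\)-category of groupoids and functors.
Roberts~\cite{Roberts1} does this for anafunctors; for bibundles,
see~\cite{MMV} in exact categories and~\cite{Watts} in diffeological
spaces.  This route needs the theory of bicategories of fractions and
a localisation theorem on each side.  A comparison for Lie groupoids
may also be found in \cite[Section~1.5]{Li}.

We use neither localisations nor stacks, and nothing about principal
bundles beyond their definition.  Our tool is the notion of a
\emph{strict map} between anafunctors: a map between the underlying
objects that preserves all the structure.  A strict map need not be
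invertible, but it induces an invertible transformation.  So to prove
two anafunctors isomorphic, it is enough to find a strict map in one
direction.  And a diagram of such isomorphisms commutes if the
underlying diagram of maps does.  The proof needs three strict maps:
\[
\GG^0\to\GG^1,\qquad
X\times_{\HH^0}Y\to X\times_{\HH}Y,\qquad
X\to X\times_{\HH}\HH^1.
\]
The first compares the unit arrows and the second compares the
compositions.  The third replaces an anafunctor~\(X\) by a bibundle
functor; it makes sense because the construction of
\(X\times_{\HH}Y\) only requires~\(X\) to be an anafunctor.

Several of these ideas have appeared before.  For sets, bibundle
functors correspond to the saturated anafunctors of
Makkai~\cite{Makkai}, who also introduces saturation and invertible
strict maps, under the name of renaming transformations; see
\cite[Section~2]{Roberts1} for the history, including related
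observations by B\'enabou.  Our Propositions \ref{pro:rigid}
and~\ref{pro:glue} are internal variants of this theory of saturation.
Roberts~\cite{Roberts2} checks the coherence of the associator for
anafunctors on the level of renaming maps, and we apply this device to
the comparison with bibundles.  For ordinary categories, the second
map above and its failure to be invertible are noted by Drinfeld
\cite[Section~5]{Drinfeld}.  The gluing construction is the classical
one for the bundle associated to a cocycle.  Our contribution is to
arrange these ideas into a short and complete proof in the generality
of~\cite{MZ}.

\smallskip

Section~\ref{sec:pretopologies} states the assumptions and the rules
for computing with elements.  Section~\ref{sec:ana} describes the
bicategory of anafunctors and introduces strict maps.
Section~\ref{sec:bib} shows that transformations into a bibundle
functor are the same as strict maps.  Section~\ref{sec:composition}
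contains the gluing construction and the equivalence,
Theorem~\ref{the:main}.  We construct both bicategories along the way,
and cite~\cite{MZ} only to match definitions and to give credit.  The
only result quoted without proof is the standard criterion for an
equivalence of bicategories, which is recalled in
Section~\ref{sec:versus}.

\section{Pretopologies and groupoids}
\label{sec:pretopologies}

A \emph{pretopology} on a category~\(\Cat\) is a class of maps, called
\emph{covers} and written~\(\prto\), that contains the isomorphisms
and is closed under composition, such that pull-backs of covers along
arbitrary maps exist and are covers.  We fix a pretopology that is
\emph{subcanonical}: each cover \(X\prto Z\) is the coequaliser of the
two projections \(X\times_Z X\rightrightarrows X\).

\subsection{Computing with elements}

As in~\cite{MZ}, an \emph{element} \(x\in X\) is a map \(T\to X\) from
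an arbitrary object~\(T\), which is the same for all elements in a
formula.  So \emph{injective} means monic.  A statement about elements
holds \emph{locally} if it holds after composing them with some cover
\(T'\prto T\).  The following rules are standard.

\begin{lemma}
  \label{lem:elements}
  Let \(p\colon X\prto Z\) be a cover.
  \begin{enumerate}
  \item Any \(z\in Z\) is locally of the form~\(p(x)\).
  \item Elements that are locally equal are equal.
  \item A map \(f\colon X\to W\) with \(f(x_1)=f(x_2)\) whenever
    \(p(x_1)=p(x_2)\) factors uniquely through~\(p\).
  \item A map \(f\colon A\to B\) is invertible if it is injective and
    any \(b\in B\) is locally of the form~\(f(a)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(1), pull~\(p\) back along~\(z\).  Statement~(3) is
  subcanonicity.  It implies that covers are epic, which is~(2).
  In~(4), the element \(b=\id_B\) gives a cover \(q\colon T\prto B\)
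  and \(a\colon T\to A\) with \(fa=q\).  Since~\(f\) is injective, (3)
  gives \(a=\sigma q\) for some \(\sigma\colon B\to A\).  Then
  \(f\sigma=\id_B\) because~\(q\) is epic, and \(\sigma f=\id_A\)
  because~\(f\) is monic.
\end{proof}

By (1) and~(2), we may lift elements along covers when we prove an
equation.  By~(3), a formula that involves such lifts defines a map
in~\(\Cat\) if its value is independent of them.  We use these two
principles without further comment.

\subsection{Groupoids, actions, and principal bundles}

A \emph{groupoid}~\(\GG\) consists of objects \(\GG^0,\GG^1\)
of~\(\Cat\), covers \(\rg,\s\colon\GG^1\prto\GG^0\), a multiplication
\(g_1g_2\) defined for \(\s(g_1)=\rg(g_2)\), a unit map
\(\un\colon\GG^0\to\GG^1\) and an inversion, subject to the usual
identities.  We write~\(1\) for whichever unit arrow fits into a
formula.  Formulas are asserted for all elements for which they make
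sense.

A right \emph{action} of~\(\GG\) on~\(X\) consists of an anchor map
\(\s\colon X\to\GG^0\) and a map \((x,g)\mapsto x\cdot g\), defined
for \(\s(x)=\rg(g)\), with \(\s(x\cdot g)=\s(g)\), \(x\cdot1=x\) and
\((x\cdot g_1)\cdot g_2=x\cdot(g_1g_2)\).  Left actions are defined
symmetrically, with an anchor map called~\(\rg\).  A \emph{principal
  \(\GG\)-bundle} is a right action with an invariant cover \(p\colon
X\prto Z\) for which the \emph{shear map}
\[
X\times_{\s,\GG^0,\rg}\GG^1\to X\times_Z X,\qquad
(x,g)\mapsto(x,x\cdot g),
\]
is invertible.  Then \(p(x_1)=p(x_2)\) if and only if \(x_2=x_1\cdot
g\) for some~\(g\).

The \emph{\v{C}ech groupoid} of a cover \(X\prto Z\) has objects~\(X\)
and arrows \(X\times_Z X\), with \(\rg=\pr_1\), \(\s=\pr_2\) and
\((x_1,x_2)(x_2,x_3)=(x_1,x_3)\).

\subsection{Two assumptions on the pretopology}

The following are Assumptions 2.6 and~7.2 in~\cite{MZ}.  We only
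impose them in Section~\ref{sec:composition}.

\begin{assumption}
  \label{assum:local}
  A map \(W\to Z\) is a cover if its pull-back along some cover
  of~\(Z\) is a cover.
\end{assumption}

\begin{assumption}
  \label{assum:basic}
  If a \v{C}ech groupoid acts on~\(Y\) and the anchor map is a cover,
  then some cover \(Y\prto W\) makes this action a principal bundle.
\end{assumption}

\section{Anafunctors}
\label{sec:ana}

\begin{definition}
  An \emph{anafunctor} \(X\colon\GG\to\HH\) is an object~\(X\) with a
  cover \(\rg\colon X\prto\GG^0\), a map \(\s\colon X\to\HH^0\), and a
  \emph{bracket}
  \[
  X\times_{\rg,\GG^0,\rg}\GG^1\times_{\s,\GG^0,\rg}X\to\HH^1,\qquad
  (x_1,g,x_2)\mapsto\br{x_1,g,x_2},
  \]
  such that \(\br{x_1,g,x_2}\) has range~\(\s(x_1)\) and
  source~\(\s(x_2)\), and
  \begin{equation}
    \label{eq:bracket}
    \br{x_1,g_1,x_2}\br{x_2,g_2,x_3}=\br{x_1,g_1g_2,x_3}.
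  \end{equation}
\end{definition}

In the notation \((X,p,F)\) of \cite[Section~3.6]{MZ}, these three
maps are \(p\), \(F^0\) and~\(F^1\).  Equation~\eqref{eq:bracket}
implies \(\br{x,1,x}=1\) and
\(\br{x_1,g,x_2}^{-1}=\br{x_2,g^{-1},x_1}\).

The \emph{unit anafunctor} on~\(\GG\) is~\(\GG^0\) with \(\rg=\s=\id\)
and \(\br{\rg(g),g,\s(g)}=g\).  The \emph{composite} of
\(X\colon\GG\to\HH\) and \(Y\colon\HH\to\KK\) is \(XY\defeq
X\times_{\s,\HH^0,\rg}Y\) with \(\rg(x,y)=\rg(x)\), \(\s(x,y)=\s(y)\)
and
\begin{equation}
  \label{eq:composite}
  \br{(x_1,y_1),g,(x_2,y_2)}\defeq\br{y_1,\br{x_1,g,x_2},y_2}.
\end{equation}
The projection \(\pr_1\colon XY\to X\) is a pull-back of \(\rg\colon
Y\prto\HH^0\).  So it is a cover, and so is \(\rg\colon XY\to\GG^0\).
We always write composites of arrows in a bicategory in this order.

\subsection{Transformations}

Let \(X,X'\colon\GG\to\HH\) be anafunctors.  We write transformations
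with three variables, so that they obey the same rules as brackets.

\begin{deflemma}
  A \emph{transformation} \(\Phi\colon X\Rightarrow X'\) is a map
  \[
  \Phi\colon
  X'\times_{\rg,\GG^0,\rg}\GG^1\times_{\s,\GG^0,\rg}X\to\HH^1
  \]
  such that \(\Phi(x',g,x)\) has range~\(\s(x')\) and
  source~\(\s(x)\), and
  \begin{equation}
    \label{eq:trafo}
    \br{x_1',g_1,x_2'}\,\Phi(x_2',g_2,x_3)\,\br{x_3,g_3,x_4}
    =\Phi(x_1',g_1g_2g_3,x_4).
  \end{equation}
  Setting \(\Phi_0(x',x)\defeq\Phi(x',1,x)\) identifies
  transformations with the anafunctor natural transformations
  of~\cite{MZ}.  These are the maps \(\Phi_0\colon
  X'\times_{\GG^0}X\to\HH^1\) with range~\(\s(x')\) and
  source~\(\s(x)\) at \((x',x)\) that satisfy
  \begin{equation}
    \label{eq:natural}
    \Phi_0(x_1',x_1)\br{x_1,g,x_2}=\br{x_1',g,x_2'}\Phi_0(x_2',x_2).
  \end{equation}
\end{deflemma}

\begin{proof}
  Given~\(\Phi\), both sides of~\eqref{eq:natural} equal
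  \(\Phi(x_1',g,x_2)\).  Conversely, let~\(\Phi_0\) be given.  The
  left side of~\eqref{eq:natural} does not involve~\(x_2'\), and the
  right side does not involve~\(x_1\).  So their common value defines
  a map \(\Phi(x_1',g,x_2)\), which extends~\(\Phi_0\).
  By~\eqref{eq:bracket}, the left side shows that~\(\Phi\) absorbs
  brackets on the right, and the right side shows that it absorbs them
  on the left.  This is~\eqref{eq:trafo}.
\end{proof}

Let \(\Phi\colon X\Rightarrow X'\) and \(\Phi'\colon X'\Rightarrow
X''\) be transformations between anafunctors \(\GG\to\HH\), and let
\(\Psi\colon Y\Rightarrow Y'\) be one between anafunctors
\(\HH\to\KK\).  The \emph{vertical} and \emph{horizontal products} are
given by
\begin{align}
  \label{eq:vertical}
  (\Phi'\cdot\Phi)(x'',g'g,x)&=\Phi'(x'',g',x')\,\Phi(x',g,x),\\
  \label{eq:horizontal}
  (\Phi*\Psi)\bigl((x',y'),g,(x,y)\bigr)
  &=\Psi\bigl(y',\Phi(x',g,x),y\bigr).
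\end{align}
If \(g\) and~\(g'\) are units, the right sides become
\(\Phi'_0(x'',x')\Phi_0(x',x)\) and \(\br{y',\Phi_0(x',x),\tilde
  y}\Psi_0(\tilde y,y)\) for any \(\tilde y\in Y'\) with \(\rg(\tilde
y)=\rg(y)\).  These are the ordinary products of natural
transformations, computed on a common cover.  So our products agree
with those in~\cite{MZ}.

\begin{lemma}
  \label{lem:products}
  The vertical product is well-defined and makes the anafunctors
  \(\GG\to\HH\) a category in which all arrows are invertible.  The
  horizontal product is a bifunctor.
\end{lemma}

\begin{proof}
  Let \(x_0'\in X'\) satisfy \(\rg(x_0')=\rg(x)\).  Since
  \(\Phi(x',g,x)=\br{x',g,x_0'}\Phi(x_0',1,x)\), the right side
  of~\eqref{eq:vertical} equals \(\Phi'(x'',g'g,x_0')\Phi(x_0',1,x)\).
  The case \(g=1\) shows that this is independent of~\(x_0'\).  So a
  unique map \(\Phi'\cdot\Phi\) satisfies~\eqref{eq:vertical}.  It
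  inherits~\eqref{eq:trafo} from its factors.  The vertical product is
  associative because the multiplication in~\(\HH\) is, and the
  brackets are units for it by~\eqref{eq:trafo}.
  Inverting~\eqref{eq:trafo} shows that
  \(\bar\Phi(x,g,x')\defeq\Phi(x',g^{-1},x)^{-1}\) is a transformation
  \(X'\Rightarrow X\).  The equation
  \(\Phi(x',g_1^{-1},x_1)\br{x_1,g_1g_2,x_2}=\Phi(x',g_2,x_2)\) says
  that \(\bar\Phi\cdot\Phi\) is the unit.  So is \(\Phi\cdot\bar\Phi\),
  by symmetry.

  Applying~\eqref{eq:trafo} first for~\(\Psi\) and then for~\(\Phi\)
  shows that \(\Phi*\Psi\) is a transformation.  The horizontal product
  preserves units by~\eqref{eq:composite}.  It preserves vertical
  products because~\eqref{eq:vertical}, used twice, gives
  \[
  \Psi'\bigl(y'',\Phi'(x'',g',x'),y'\bigr)\,
  \Psi\bigl(y',\Phi(x',g,x),y\bigr)
  =(\Psi'\cdot\Psi)\bigl(y'',(\Phi'\cdot\Phi)(x'',g'g,x),y\bigr)
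  \]
  for \(\Psi'\colon Y'\Rightarrow Y''\).
\end{proof}

\subsection{Strict maps}
\label{sec:strict}

\begin{definition}
  A \emph{strict map} between anafunctors \(X,X'\colon\GG\to\HH\) is a
  map \(\varphi\colon X\to X'\) in~\(\Cat\) with \(\rg\varphi=\rg\),
  \(\s\varphi=\s\) and
  \(\br{\varphi(x_1),g,\varphi(x_2)}=\br{x_1,g,x_2}\).  It induces the
  transformation
  \[
  \varphi^\sharp\colon X\Rightarrow X',\qquad
  \varphi^\sharp(x',g,x)\defeq\br{x',g,\varphi(x)}.
  \]
\end{definition}

Composites of strict maps are strict.  If \(\varphi\colon X\to X'\)
and \(\psi\colon Y\to Y'\) are strict, then so is
\(\varphi\times\psi\colon XY\to X'Y'\) by~\eqref{eq:composite}.

\begin{lemma}
  \label{lem:sharp}
  The transformation \(\id_X^\sharp\) is the unit on~\(X\), and
  \[
  (\varphi'\varphi)^\sharp=(\varphi')^\sharp\cdot\varphi^\sharp,\qquad
  (\varphi\times\psi)^\sharp=\varphi^\sharp*\psi^\sharp.
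  \]
\end{lemma}

\begin{proof}
  The first claim holds by definition.  For the second, put \(g=1\)
  and \(x'=\varphi(x)\) in~\eqref{eq:vertical}.  In the third, both
  sides are given by \(\br{y',\br{x',g,\varphi(x)},\psi(y)}\).
\end{proof}

The canonical isomorphisms of fibre products
\[
\alpha_0\colon(XY)Z\to X(YZ),\qquad
\lambda_0\colon\GG^0X\to X,\qquad
\rho_0\colon X\HH^0\to X
\]
are strict by~\eqref{eq:composite}.  The \emph{bicategory of
  anafunctors}~\(\Ana\) has the associators~\(\alpha_0^\sharp\) and the
unitors \(\lambda_0^\sharp\) and~\(\rho_0^\sharp\) (see
\cite{Bartels,Roberts1,MZ}).  The pentagon and triangle axioms hold
for \(\alpha_0,\lambda_0,\rho_0\), and hence in~\(\Ana\) by
Lemma~\ref{lem:sharp}.  To see naturality, let \(\varphi,\varphi'\) be
invertible strict maps.  By~\eqref{eq:vertical}, an equation
\(\Phi_2\cdot\varphi^\sharp=(\varphi')^\sharp\cdot\Phi_1\) means that
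\(\Phi_2(\varphi'(x'),g,\varphi(x))=\Phi_1(x',g,x)\).  For the
associator and a triple horizontal product of \(\Phi,\Psi,\Theta\),
both sides of this are \(\Theta(z',\Psi(y',\Phi(x',g,x),y),z)\).  For
the unitors, both sides are \(\Phi(x',g,x)\).

\section{Bibundle functors}
\label{sec:bib}

\begin{definition}
  A \emph{bibundle functor} \(X\colon\GG\to\HH\) is an object~\(X\)
  with a left \(\GG\)-action and a right \(\HH\)-action, such that
  \(\rg\colon X\prto\GG^0\) is a principal \(\HH\)-bundle, \(\s(g\cdot
  x)=\s(x)\), and \((g\cdot x)\cdot h=g\cdot(x\cdot h)\).  A
  \emph{\(\GG,\HH\)-map} is a map that preserves both anchor maps and
  both actions.
\end{definition}

\subsection{Bibundle functors as anafunctors}

Let~\(X\) be a bibundle functor.  Since its shear map is invertible,
there is a unique bracket with
\begin{equation}
  \label{eq:division}
  g\cdot x_2=x_1\cdot\br{x_1,g,x_2}.
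\end{equation}
Computing \(g_1g_2\cdot x_3\) in two ways gives~\eqref{eq:bracket}.
So~\(X\) is an anafunctor.  It is the one built in
\cite[Section~6.2]{MZ}, which is characterised by \(\br{g\cdot
  x,g,x\cdot h}=h\).

Let~\(\varphi\) be a map from an anafunctor to a bibundle functor that
preserves \(\rg\) and~\(\s\).  By~\eqref{eq:division}, it is strict if
and only if
\begin{equation}
  \label{eq:strict}
  g\cdot\varphi(x_2)=\varphi(x_1)\cdot\br{x_1,g,x_2}.
\end{equation}

\begin{example}
  \label{exa:unit}
  The \emph{unit bibundle functor} on~\(\GG\) is~\(\GG^1\) with the
  actions by multiplication.  The unit map \(\un\colon\GG^0\to\GG^1\)
  is strict because \(g\cdot1=1\cdot g\).
\end{example}

\begin{lemma}
  \label{lem:equivariant}
  The strict maps between bibundle functors \(\GG\to\HH\) are exactly
  the \(\GG,\HH\)-maps.
\end{lemma}

\begin{proof}
  Applying a \(\GG,\HH\)-map to~\eqref{eq:division}
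  gives~\eqref{eq:strict}.  Conversely, \eqref{eq:strict} implies
  equivariance because \(\br{g\cdot x,g,x}=1\) and \(\br{x,1,x\cdot
    h}=h\).
\end{proof}

\subsection{From transformations to strict maps}

\begin{proposition}
  \label{pro:rigid}
  Let \(X\colon\GG\to\HH\) be an anafunctor and \(Y\colon\GG\to\HH\) a
  bibundle functor.  Then \(\varphi\mapsto\varphi^\sharp\) is a
  bijection from strict maps \(X\to Y\) to transformations
  \(X\Rightarrow Y\).
\end{proposition}

\begin{proof}
  Let \(\Phi\colon X\Rightarrow Y\).  If \(\Phi=\varphi^\sharp\),
  then~\eqref{eq:division} forces
  \[
  \varphi(x)=y\cdot\Phi(y,1,x)
  \qquad\text{for all }y\in Y\text{ with }\rg(y)=\rg(x).
  \]
  So~\(\varphi\) is unique.  For any~\(\Phi\), equations
  \eqref{eq:division} and~\eqref{eq:trafo} give
  \[
  g\cdot y\cdot\Phi(y,1,x)
  =y'\cdot\br{y',g,y}\Phi(y,1,x)
  =y'\cdot\Phi(y',g,x).
  \]
  For \(g=1\), this says that the formula for \(\varphi(x)\) is
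  independent of~\(y\).  So it defines a map \(\varphi\colon X\to Y\),
  which preserves \(\rg\) and~\(\s\).  For general~\(g\), it says that
  \(\br{y',g,\varphi(x)}=\Phi(y',g,x)\).  In particular,
  \(\Phi(\varphi(x),1,x)=1\).  Hence
  \[
  \br{\varphi(x_1),g,\varphi(x_2)}
  =\Phi(\varphi(x_1),g,x_2)
  =\Phi(\varphi(x_1),1,x_1)\br{x_1,g,x_2}
  =\br{x_1,g,x_2}.
  \]
  Thus~\(\varphi\) is strict and \(\varphi^\sharp=\Phi\).
\end{proof}

Since all transformations are invertible, it follows that all
\(\GG,\HH\)-maps between bibundle functors are invertible.  We also
get the following extension property.

\begin{corollary}
  \label{cor:extend}
  Let \(\varphi\colon X\to X'\) and \(\psi\colon X\to Y\) be strict
  maps, where~\(Y\) is a bibundle functor.  There is a unique strict
  map \(\chi\colon X'\to Y\) with \(\chi\varphi=\psi\).
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:sharp} and Proposition~\ref{pro:rigid}, the
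  equation is equivalent to
  \(\chi^\sharp=\psi^\sharp\cdot(\varphi^\sharp)^{-1}\), and this has
  a unique solution.
\end{proof}

\section{Composition and the equivalence of bicategories}
\label{sec:composition}

From now on, Assumptions \ref{assum:local} and~\ref{assum:basic} are in
force.  Each is used once, in the next proof.

\subsection{Composing an anafunctor with a bibundle functor}

\begin{proposition}
  \label{pro:glue}
  Let \(X\colon\GG\to\HH\) be an anafunctor and \(Y\colon\HH\to\KK\) a
  bibundle functor.  There are a bibundle functor
  \(X\times_\HH Y\colon\GG\to\KK\) and a strict map
  \[
  \pi\colon XY\prto X\times_\HH Y,\qquad (x,y)\mapsto[x,y],
  \]
  which is a cover.  If~\(X\) is a bibundle functor as well, then
  \(X\times_\HH Y\) is the usual composite: \(\pi\) is the orbit space
  projection for the \(\HH\)-action \((x,y)\cdot h=(x\cdot
  h,h^{-1}\cdot y)\), and \(g\cdot[x,y]\cdot k=[g\cdot x,y\cdot k]\).
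\end{proposition}

\begin{proof}
  By~\eqref{eq:bracket}, the \v{C}ech groupoid of \(\rg\colon
  X\prto\GG^0\) acts on~\(XY\) by
  \[
  (x_1,y)\cdot(x_1,x_2)\defeq(x_2,\br{x_2,1,x_1}\cdot y).
  \]
  The anchor map is the cover \(\pr_1\colon XY\prto X\).  So
  Assumption~\ref{assum:basic} gives a cover \(\pi\colon XY\prto W\),
  \((x,y)\mapsto[x,y]\), such that
  \begin{equation}
    \label{eq:relation}
    [x_1,y_1]=[x_2,y_2]\iff
    \rg(x_1)=\rg(x_2)\text{ and }y_2=\br{x_2,1,x_1}\cdot y_1.
  \end{equation}
  Define \(\rg[x,y]\defeq\rg(x)\), \(\s[x,y]\defeq\s(y)\), and
  \[
  [x,y]\cdot k\defeq[x,y\cdot k],\qquad
  g\cdot[x_2,y]\defeq[x_1,\br{x_1,g,x_2}\cdot y],
  \]
  where \(x_1\in X\) is any lift of~\(\rg(g)\).  The first three maps
  are well-defined by~\eqref{eq:relation} because the actions on~\(Y\)
  commute.  So is the fourth: if \(x_1'\) is another lift and
  \([x_2',y']=[x_2,y]\), then
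  \[
  \br{x_1',g,x_2'}\cdot y'
  =\br{x_1',g,x_2}\cdot y
  =\br{x_1',1,x_1}\br{x_1,g,x_2}\cdot y.
  \]
  The formula for \(g\cdot[x_2,y]\) is associative
  by~\eqref{eq:bracket} and unital because \(\br{x,1,x}=1\).  The
  formula for \([x,y]\cdot k\) is an action that commutes with it
  because~\(Y\) is a bibundle functor.  The map~\(\rg\) is
  \(\KK\)-invariant and~\(\s\) is \(\GG\)-invariant.

  We show that \(\rg\colon W\to\GG^0\) is a principal \(\KK\)-bundle.
  By~\eqref{eq:relation}, the map
  \[
  (\pr_1,\pi)\colon XY\to X\times_{\rg,\GG^0,\rg}W
  \]
  is injective, and it sends \((x,\br{x,1,x'}\cdot y')\) to
  \((x,[x',y'])\).  So it is invertible by
  Lemma~\ref{lem:elements}.(4).  Hence the pull-back of \(\rg\colon
  W\to\GG^0\) along \(X\prto\GG^0\) is the cover \(\pr_1\colon XY\prto
  X\).  By Assumption~\ref{assum:local}, \(\rg\colon W\to\GG^0\) is a
  cover.  It also follows that two elements of~\(W\) with the same
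  image in~\(\GG^0\) are locally of the form \([x,y_1]\), \([x,y_2]\)
  with the same~\(x\).  The equation \([x,y_1]\cdot k=[x,y_2]\) is
  equivalent to \(y_1\cdot k=y_2\).  This has a unique solution because
  \(\rg(y_1)=\s(x)=\rg(y_2)\).  So the shear map of~\(W\) is
  invertible, again by Lemma~\ref{lem:elements}.(4).  Thus
  \(X\times_\HH Y\defeq W\) is a bibundle functor.

  The map~\(\pi\) satisfies~\eqref{eq:strict} because, with
  \(h\defeq\br{x_1,g,x_2}\),
  \[
  g\cdot[x_2,y_2]=[x_1,h\cdot y_2]=[x_1,y_1]\cdot\br{y_1,h,y_2}.
  \]

  Finally, let~\(X\) be a bibundle functor.  By~\eqref{eq:division},
  the condition in~\eqref{eq:relation} says that
  \((x_2,y_2)=(x_1\cdot h,h^{-1}\cdot y_1)\) for some~\(h\).  So~\(\pi\)
  is the universal \(\HH\)-invariant map by
  Lemma~\ref{lem:elements}.(3), that is, the orbit space projection.
  The lift \(x_1=g\cdot x_2\) gives \(g\cdot[x_2,y]=[g\cdot x_2,y]\).
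\end{proof}

\subsection{The bicategory of bibundle functors}

Let \(X,Y,Z\) be composable bibundle functors, and let \(\varphi\colon
X\to X'\) and \(\psi\colon Y\to Y'\) be equivariant maps to further
bibundle functors.  Since \(\pi\) and~\(\un\) are strict,
Corollary~\ref{cor:extend} and Lemma~\ref{lem:equivariant} give unique
equivariant maps \(\varphi\times_\HH\psi\), \(\alpha\), \(\lambda\)
and~\(\rho\) with
\begin{alignat}{2}
  \label{eq:coh1}
  (\varphi\times_\HH\psi)\circ\pi&=\pi\circ(\varphi\times\psi)
  &\qquad&\text{on }XY,\\
  \label{eq:coh2}
  \alpha\circ\pi\circ(\pi\times\id_Z)
  &=\pi\circ(\id_X\times\pi)\circ\alpha_0&&\text{on }(XY)Z,\\
  \label{eq:coh3}
  \lambda\circ\pi\circ(\un\times\id_X)&=\lambda_0&&\text{on }\GG^0X,\\
  \label{eq:coh4}
  \rho\circ\pi\circ(\id_X\times\un)&=\rho_0&&\text{on }X\HH^0.
\end{alignat}
Since \([g,x]=[1,g\cdot x]\) and \([x,h]=[x\cdot h,1]\), these maps are
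given by
\begin{alignat*}{2}
  (\varphi\times_\HH\psi)[x,y]&=[\varphi(x),\psi(y)],&\qquad
  \lambda[g,x]&=g\cdot x,\\
  \alpha[[x,y],z]&=[x,[y,z]],&
  \rho[x,h]&=x\cdot h.
\end{alignat*}
So they are the horizontal product, the associator and the unitors of
the \emph{bicategory of bibundle functors}~\(\Bib\) in
\cite[Section~7.2]{MZ}, whose \(2\)-arrows are the equivariant maps.
The bicategory axioms may be checked on representatives
because~\(\pi\) is a cover.  Functoriality and naturality are
immediate from the formulas.  Both sides of the pentagon send
\([[[w,x],y],z]\) to \([w,[x,[y,z]]]\), and the triangle axiom is the
identity \([x\cdot h,y]=[x,h\cdot y]\).

\subsection{Comparing the two bicategories}
\label{sec:versus}

A \emph{homomorphism} of bicategories~\(A\) consists of a map on
objects, functors between the categories of arrows, and invertible
\(2\)-arrows \(c\) from the composite of \(A(X)\) and~\(A(Y)\) to the
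image of the composite of \(X\) and~\(Y\), and~\(e\) from each unit
arrow to the image of the corresponding unit arrow.  With
\(a,l,r\) denoting the associators and unitors in either bicategory,
the axioms are
\begin{equation}
  \label{eq:axioms}
  \begin{aligned}
    A(\varphi*\psi)\cdot c&=c\cdot(A(\varphi)*A(\psi)),&\quad
    A(l)\cdot c\cdot(e*1)&=l,\\
    A(a)\cdot c\cdot(c*1)&=c\cdot(1*c)\cdot a,&
    A(r)\cdot c\cdot(1*e)&=r.
  \end{aligned}
\end{equation}
A homomorphism is an equivalence of bicategories if it is surjective
on objects and its functors between the categories of arrows are fully
faithful and essentially surjective (see \cite[Section~2.2]{Leinster}
or \cite[Theorem~7.4.1]{JY}).  The proof in~\cite{MZ} uses the same
criterion.

\begin{theorem}[Meyer--Zhu]
  \label{the:main}
  Let~\(\Cat\) be a category with a subcanonical pretopology that
  satisfies Assumptions \textup{\ref{assum:local}}
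  and~\textup{\ref{assum:basic}}.  Viewing bibundle functors as
  anafunctors by~\eqref{eq:division} extends to an equivalence of
  bicategories \(\Bib\to\Ana\) that is the identity on objects.
\end{theorem}

\begin{proof}
  Let \(A(\GG)\defeq\GG\), \(A(X)\defeq X\),
  \(A(\varphi)\defeq\varphi^\sharp\), \(c\defeq\pi^\sharp\) and
  \(e\defeq\un^\sharp\).  Lemmas \ref{lem:equivariant}
  and~\ref{lem:sharp} show that~\(A\) is a functor on each category of
  arrows.  The transformations \(c\) and~\(e\) are invertible by
  Lemma~\ref{lem:products}.  Applying~\(\sharp\) to
  \eqref{eq:coh1}--\eqref{eq:coh4} and using Lemma~\ref{lem:sharp}
  gives the four equations~\eqref{eq:axioms}.  So~\(A\) is a
  homomorphism.

  It is fully faithful on each category of arrows by
  Lemma~\ref{lem:equivariant} and Proposition~\ref{pro:rigid}.  For
  any anafunctor \(X\colon\GG\to\HH\), the strict map
  \[
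  X\xrightarrow{\rho_0^{-1}}X\HH^0
  \xrightarrow{\id_X\times\un}X\HH^1
  \xrightarrow{\pi}X\times_\HH\HH^1
  \]
  induces an invertible transformation from~\(X\) to a bibundle
  functor.  So~\(A\) is essentially surjective on each category of
  arrows as well.
\end{proof}

\end{document}
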